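\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tK}{\widetilde{K}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Density theorems for de Branges spaces]{A short proof of the density theorems for de Branges spaces with doubling phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marzo, Nitzan and Olsen showed that Beurling-type densities govern real sampling and interpolation in a de Branges space whenever the derivative of the phase defines a doubling measure. We give a short, self-contained proof of their result. Both sufficiency statements follow from the Lagrange formula for one explicit infinite product. Apart from its prescribed real zeroes, the product has a pair of conjugate points for each block of a partition of the line. These points are zeroes when the density is below the critical value, and poles when it is above. No higher moment problems, peak functions or weak limits are needed.
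\end{abstract}

\maketitle

\section{Introduction}

\subsection{de Branges spaces and their phase}

For a meromorphic function $f$, write $f^*(z)=\overline{f(\bar z)}$. Let $E$ be a Hermite-Biehler function, that is, an entire function without real zeroes such that $|E^*|<|E|$ in the upper half-plane $\C_+$. The de Branges space $H(E)$ consists of the entire functions $f$ for which $f/E$ and $f^*/E$ belong to the Hardy space $H^2(\C_+)$, and is normed by $\|f\|=\|f/E\|_{L^2(\R)}$. The choice $E(z)=e^{-i\pi z}$ gives the Paley-Wiener space.

A phase of $E$ is a continuous real function $\phi$ with $E(x)=|E(x)|e^{-i\phi(x)}$ on $\R$. The meromorphic inner function $\Theta=E^*/E$ equals $e^{2i\phi}$ on $\R$. Up to a unimodular constant, it is $e^{2i\sigma z}$, for some $\sigma\ge0$, times the Blaschke product of the zeroes $z_n$ of $E^*$. Therefore
\begin{equation}\label{logder}
 \frac{\Theta'(z)}{2i\,\Theta(z)}=\sigma+\sum_n\frac{\Im z_n}{(z-z_n)(z-\bar z_n)},
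 \qquad
 \phi'(x)=\sigma+\sum_n\frac{\Im z_n}{|x-z_n|^2}>0 .
\end{equation}
The phase provides a measure, a metric and a local unit of length:
\[
 \mu=\phi'(x)\dif x,\qquad d_\phi(x,y)=|\phi(x)-\phi(y)|,\qquad \rho(x)=1/\phi'(x).
\]
The measure $\mu$ is \emph{doubling} if $\mu(2I)\le C\mu(I)$ for some $C$ and all bounded intervals $I$. Here $aI$ has the same centre as $I$ and $a$ times its length.

The reproducing kernel of $H(E)$ at $y\in\R$ is \cite[Theorem 19]{dB}
\begin{equation}\label{kernel}
 K_y(z)=\frac{i}{2\pi}\,\frac{E(z)\overline{E(y)}-E^*(z)E(y)}{z-y},
 \qquad \|K_y\|^2=\frac{|E(y)|^2}{\pi\rho(y)} .
\end{equation}
For the unit vectors $\tK_y=K_y/\|K_y\|$, this gives
\begin{equation}\label{gram}
 |\langle f,\tK_y\rangle|^2=\pi\rho(y)\Big|\frac{f(y)}{E(y)}\Big|^2,
 \qquad
 |\langle \tK_x,\tK_y\rangle|^2=\rho(x)\rho(y)\frac{\sin^2 d_\phi(x,y)}{(x-y)^2}.
\end{equation}

\subsection{The sine-type approach to sampling and interpolation}

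All sequences $\Gamma$ and $\Lambda$ below are real.

\begin{definition}
A sequence $\Gamma$ is \emph{Bessel} for $H(E)$ if $\sum_{\gamma\in\Gamma}|f(\gamma)|^2/\|K_\gamma\|^2$ is at most a constant times $\|f\|^2$ for all $f\in H(E)$. It is \emph{sampling} if this sum is comparable to $\|f\|^2$. It is \emph{interpolating} if the equations $f(\gamma)=w_\gamma$ have a solution $f\in H(E)$ whenever $\sum|w_\gamma|^2/\|K_\gamma\|^2<\infty$.
\end{definition}

\begin{definition}
A sequence $\Gamma$ is \emph{$\phi$-separated} if the $d_\phi$-distances between its terms have a positive lower bound, called a separation constant. Its lower and upper densities are then
\[
 D_\phi^-(\Gamma)=\liminf_{r\to\infty}\inf_{\mu(I)=r}\frac{\#(\Gamma\cap I)}{r},
 \qquad
 D_\phi^+(\Gamma)=\limsup_{r\to\infty}\sup_{\mu(I)=r}\frac{\#(\Gamma\cap I)}{r},
\]
where $I$ runs through bounded intervals.
\end{definition}

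For the Paley-Wiener space, the density theorems go back to Beurling, Kahane and Landau. An account, with a simplification by duality, is given by Olevskii and Ulanovskii \cite{OU}. Lyubarskii and Seip \cite{LS} treated the weighted Paley-Wiener spaces, and Marzo, Nitzan and Olsen \cite{MNO} the spaces with doubling phase. See \cite{Mo} for a recent application of the latter result, and \cite{AS} for some non-doubling examples.

The proof in \cite{MNO} adapts the Fock space methods of Marco, Massaneda and Ortega-Cerd\`a \cite{MMO}. For interpolation, it builds a multiplier by matching a number of moments that depends on the doubling constant, and then moves the auxiliary zeroes away from the given sequence. For sampling, it constructs peak functions, passes to a space with a uniform norm, and studies weak limits of rescaled sequences and weights.

We use instead Levin's method of Lagrange series generated by a sine-type function \cite{Le}. Two observations make this possible. First, two vanishing moments per block suffice for every doubling measure (Lemma \ref{tails}). So the auxiliary points solve a single linear equation, and we are free to put them far from the real axis. Second, the generating function need not be entire. A surplus of real points can be compensated by poles, which do no harm in the Lagrange formula. Sampling and interpolation then come from the same construction.

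Several other ingredients are borrowed. Placing atoms at centres of mass is the idea of the multiplier lemma of \cite{LS}; see also \cite{PC} and the survey \cite{BH}. Thinning or completing a sequence block by block was done by Seip \cite{Se} in the Paley-Wiener case. From \cite{MNO} we take the idea of atomising the difference between the phase measure and the counting measure, the harmonic measure argument in Lemma \ref{local}, and the use of duality to estimate Lagrange sums. The necessity of the density conditions is obtained by the double counting argument of Nitzan and Olevskii \cite{NO}, which was developed for general reproducing kernel spaces in \cite{FGHKR}.

\subsection{Main result}

We prove the two theorems of \cite{MNO}. The assumption $\sigma=0$ made there is not needed.

\begin{theorem}\label{sampling}
Suppose that the Hermite-Biehler function $E$ has a doubling phase measure $\mu$, and let $\Gamma$ be a real sequence.
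\begin{itemize}
\item[(a)] If $\Gamma$ is sampling for $H(E)$, then it is a finite union of $\phi$-separated sequences, and it contains a $\phi$-separated sampling sequence $\Gamma'$ with $D^-_\phi(\Gamma')\ge1/\pi$.
\item[(b)] If $\Gamma$ is a finite union of $\phi$-separated sequences and contains a $\phi$-separated sequence $\Gamma'$ with $D^-_\phi(\Gamma')>1/\pi$, then $\Gamma$ is sampling for $H(E)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{interpolation}
Let $E$ and $\Gamma$ be as in Theorem \ref{sampling}.
\begin{itemize}
\item[(a)] If $\Gamma$ is interpolating for $H(E)$, then it is $\phi$-separated and $D^+_\phi(\Gamma)\le1/\pi$.
\item[(b)] Every $\phi$-separated $\Gamma$ with $D^+_\phi(\Gamma)<1/\pi$ is interpolating for $H(E)$.
\end{itemize}
\end{theorem}

Besides \eqref{logder}, \eqref{kernel} and elementary complex and functional analysis, we rely on two textbook facts \cite[Chapters II and III]{Ga}. The Cauchy integral maps $L^2(\R)$ boundedly into $H^2(\C_+)$ and into $H^2(\C_-)$. Also, by the Hardy-Littlewood maximal theorem, the function $x\mapsto\sup_{y>0}|u(x+iy)|$ has $L^2$ norm at most $C\|u\|_{H^2}$ for every $u\in H^2(\C_+)$.

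\subsection{Outline of the paper}

Section \ref{prelim} contains the consequences of doubling that we need, and the reduction to $\phi$-separated sequences. The product and its Lagrange sums are studied in Section \ref{constr}. Theorems \ref{sampling} and \ref{interpolation} are deduced in Section \ref{proofs}.

\section{Preliminaries}\label{prelim}

From here on, $\mu$ is doubling. We write $f\lesssim g$ if $f\le Cg$, and $f\simeq g$ if also $g\lesssim f$. The constants may depend on $E$ and on the sequence at hand. The open disc with centre $z$ and radius $r$ is $D(z,r)$, the length of an interval $I$ is $|I|$, and $m$ is area measure. Much of this section is known in some form, but we prove everything that is used.

\subsection{Doubling measures and the phase}

\begin{lemma}\label{doubling}
There is $\alpha\in(0,1]$ such that, for all bounded intervals $J\subset I$,
\[
 \Big(\frac{|J|}{|I|}\Big)^{1/\alpha}\lesssim\frac{\mu(J)}{\mu(I)}\lesssim\Big(\frac{|J|}{|I|}\Big)^{\alpha}.
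\]
In particular, half-lines have infinite measure, so $\phi$ maps $\R$ onto $\R$.
\end{lemma}

\begin{proof}
Let $C$ be the doubling constant. If $2^n>2|I|/|J|$, then $I\subset2^nJ$ and $\mu(I)\le C^n\mu(J)$. This gives the left inequality. If $J'$ is adjacent to $J$ and equally long, then $J\subset4J'$, whence $\mu(3J)\ge(1+C^{-2})\mu(J)$. If $3^n\le|I|/|J|$, then $3^nJ\subset2I$, so iteration gives $(1+C^{-2})^n\mu(J)\le C\mu(I)$. This gives the right inequality.
\end{proof}

\begin{lemma}\label{local}
\begin{itemize}
\item[(a)] There is $c>0$ such that, uniformly for $x\in\R$, the function $E$ has no zeroes in $D(x,c\rho(x))$ and $|E^*|\simeq|E|$ there.
\item[(b)] If $d_\phi(x,y)\le R$, then $\rho(y)\simeq\rho(x)$ and $|x-y|\simeq\rho(x)d_\phi(x,y)$, with constants depending on $R$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $h$ so that $J=[x-2h,x+2h]$ has $\mu(J)=1$. By \eqref{logder}, each $z_n$ contributes to $\mu(J)$ the angle under which it sees $J$. This angle is at least $\pi/2$ if $|z_n-x|\le2h$. Hence $|z_n-x|>2h$ for all $n$.

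For $|z-x|\le h$, both $|z-z_n|$ and $|z-\bar z_n|$ therefore lie between $\frac12|x-z_n|$ and $\frac32|x-z_n|$. By \eqref{logder}, we get $|\Theta'/\Theta|\le8\phi'(x)$ on $D(x,h)$, and $\phi'\simeq\phi'(x)$ on $\frac12J$. Doubling gives $1\simeq\mu(\frac12J)\simeq h\phi'(x)$, that is, $h\simeq\rho(x)$. As $|\Theta(x)|=1$, part (a) follows by integrating $\Theta'/\Theta$.

We also have $d_\phi(x,x\pm h)\simeq1$. So there is $c_0>0$ such that $\rho(y)\simeq\rho(x)$ when $d_\phi(x,y)\le c_0$. Taking $\lceil R/c_0\rceil$ steps gives the first claim of (b), and the mean value theorem gives the second.
\end{proof}

Let $\Lambda$ be $\phi$-separated. By (b), distinct points $\lambda,\lambda'\in\Lambda$ satisfy $|\lambda-\lambda'|\gtrsim\rho(\lambda)+\rho(\lambda')$. We set
\[
 r_\lambda=\eta\rho(\lambda),\qquad D_\lambda=D(\lambda,r_\lambda),\qquad J_\lambda=D_\lambda\cap\R,
\]
where $\eta\in(0,c)$ is so small that the discs $D_\lambda$ are pairwise disjoint and $d_\phi(\lambda,t)\le1$ on $J_\lambda$. This notation is kept throughout. The number $\eta$, and the constants in the next three lemmas, depend on $\Lambda$ only through a separation constant.

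\begin{lemma}\label{tails}
There is $\kappa\in(0,1]$ such that, for $\phi$-separated $\Lambda$, all $x\in\R$ and all $R\ge1$,
\[
 \sum_{\lambda:\,d_\phi(x,\lambda)\ge R}\rho(\lambda)\frac{\rho(x)+\rho(\lambda)}{(x-\lambda)^2}
 \lesssim\int_{d_\phi(x,t)\ge R}\frac{\rho(x)+\rho(t)}{(x-t)^2}\dif t\lesssim R^{-\kappa}.
\]
\end{lemma}

\begin{proof}
Suppose that $d_\phi(x,t)\ge1$, and let $I$ be the interval between $x$ and $t$. The subintervals of $\mu$-measure one at its two ends have lengths comparable to $\rho(x)$ and $\rho(t)$. Lemma \ref{doubling} gives
\begin{equation}\label{ratio}
 \frac{\rho(x)+\rho(t)}{|x-t|}\lesssim d_\phi(x,t)^{-\alpha}\lesssim\Big(\frac{\rho(x)}{|x-t|}\Big)^{\alpha^2}.
\end{equation}
Put $v=|x-t|/\rho(x)$. By \eqref{ratio}, we have $v\gtrsim R^\alpha$ on the domain of integration, and the integral is at most a constant times $\int_{v\gtrsim R^\alpha}v^{-1-\alpha^2}\dif v\simeq R^{-\alpha^3}$.

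For a term of the sum, let $t$ lie in the half of $J_\lambda$ facing away from $x$. Then $d_\phi(x,t)\ge R$ and $\rho(t)\simeq\rho(\lambda)$. Also $|x-t|\simeq|x-\lambda|$, since $r_\lambda\lesssim|x-\lambda|$ by \eqref{ratio}. So the term is comparable to the integral over this half-interval, and these half-intervals are disjoint.
\end{proof}

\subsection{Mean values and pointwise estimates}

\begin{lemma}\label{means}
Let $\Lambda$ be $\phi$-separated, and let $u$ be a function on $\C\setminus\R$ with restrictions $u_\pm\in H^2(\C_\pm)$. Then
\[
 \sum_{\lambda\in\Lambda}\frac1{r_\lambda}\int_{D_\lambda}|u|^2\dif m\lesssim\|u_+\|_{H^2}^2+\|u_-\|_{H^2}^2 .
\]
\end{lemma}

\begin{proof}
Each term is at most $2\int_{J_\lambda}\sup_{y\ne0}|u(x+iy)|^2\dif x$. The $J_\lambda$ are disjoint, so the maximal theorem applies.
\end{proof}

\begin{lemma}\label{stability}
Let $\Lambda$ be $\phi$-separated, let $f\in H(E)$, and put $F=f/E$. Then $\sum_{\lambda}\rho(\lambda)|F(\lambda)|^2\lesssim\|f\|^2$. Moreover, if $\eps$ is small enough and the real points $t_\lambda$ satisfy $d_\phi(\lambda,t_\lambda)\le\eps$, then
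\[
 \sum_{\lambda\in\Lambda}\rho(\lambda)|F(\lambda)-F(t_\lambda)|^2\lesssim\eps^2\|f\|^2 .
\]
\end{lemma}

\begin{proof}
Let $u=f/E$ on $\C_+$ and $u=f/E^*$ on $\C_-$. Both restrictions have $H^2$ norm $\|f\|$. By Lemma \ref{local}(a), $F$ is analytic on $D_\lambda$ and $|F|\simeq|u|$ there. The mean value property and Cauchy's estimate give
\[
 |F(\lambda)|^2+r_\lambda^2\sup_{D(\lambda,r_\lambda/2)}|F'|^2\lesssim\frac1{r_\lambda^2}\int_{D_\lambda}|u|^2\dif m .
\]
Since $|\lambda-t_\lambda|\lesssim\eps r_\lambda$ by Lemma \ref{local}(b), both claims follow from Lemma \ref{means}.
\end{proof}

\subsection{Separation of sampling and interpolating sequences}

The arguments here are the usual ones; compare \cite{Se,MNO}.

\begin{lemma}\label{separation}
\begin{itemize}
\item[(a)] A sequence is Bessel exactly when it is a finite union of $\phi$-separated sequences.
\item[(b)] Every sampling sequence contains a $\phi$-separated sampling sequence.
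\item[(c)] Interpolating sequences are $\phi$-separated.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Sufficiency follows from Lemma \ref{stability} and \eqref{gram}. Conversely, let $\Gamma$ be Bessel. By \eqref{gram} and Lemma \ref{local}(b), we have $|\langle\tK_x,\tK_\gamma\rangle|\simeq1$ when $d_\phi(x,\gamma)\le1$. Testing the Bessel inequality on $\tK_x$, we find an integer $M$ such that at most $M$ terms of $\Gamma$ lie within distance one of any $x$. List $\Gamma$ in increasing order and sort the indices modulo $M$. This gives $M$ sequences with separation constant one.

(b) Let $\Gamma$ be sampling, with $M$ as above. For small $\eps>0$, take a maximal subset $\Gamma'$ with mutual distances greater than $\eps$. Each $\gamma\in\Gamma$ is within distance $\eps$ of some $t_\gamma\in\Gamma'$, and each point of $\Gamma'$ is used at most $M$ times. Applying Lemma \ref{stability} to the $M$ sequences from (a), we get
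\[
 \|f\|^2\lesssim\sum_{\gamma\in\Gamma}\rho(\gamma)|F(\gamma)|^2
 \lesssim\sum_{t\in\Gamma'}\rho(t)|F(t)|^2+\eps^2\|f\|^2 ,
\]
with constants independent of $\eps$. For small $\eps$, the last term is absorbed by the left-hand side.

(c) Let $\Gamma$ be interpolating. By the closed graph theorem, the solution of least norm depends boundedly on the data. So for each $\gamma\in\Gamma$ there is $f$ with $\|f\|\lesssim1$ and $\rho(\gamma)|F(\gamma)|^2=1$ that vanishes at the other terms of $\Gamma$. If one of these lies within a small distance $\eps$ of $\gamma$, then Lemma \ref{stability} for $\Lambda=\{\gamma\}$ gives $1\lesssim\eps^2$.
\end{proof}

\section{Basic constructions: Multiplier and Lagrange sums}\label{constr}

Fix an integer $N\ge3$, and divide $\R$ into the blocks
\[
 I_k=[x_k,x_{k+1}),\qquad\text{where}\quad\phi(x_k)=\pi Nk,\quad k\in\Z .
\]
In this section, $s\in\{1,-1\}$ is fixed and $\Lambda$ is a $\phi$-separated sequence with
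\begin{equation}\label{count}
 \#(\Lambda\cap I_k)=N-2s,\qquad k\in\Z .
\end{equation}
Constants may depend on $N$. By Lemma \ref{local}(b), the length $\ell_k=|I_k|$ is comparable to $\rho(t)$ for $t\in I_k$, and hence to $r_\lambda$ for $\lambda\in\Lambda\cap I_k$. We put
\[
 \omega(z)=\prod_{\lambda\in\Lambda}\min\Big(1,\frac{|z-\lambda|}{r_\lambda}\Big).
\]
Thus $\omega(z)=|z-\lambda|/r_\lambda$ on $D_\lambda$, and $\omega=1$ outside the discs.

\subsection{A meromorphic multiplier}

\begin{theorem}\label{multiplier}
There is a meromorphic function $S=S^*$ on $\C$ with the following properties.
\begin{itemize}
\item[(a)] On $\R$ we have $|S|\simeq\omega|E|$. In particular, each $\lambda\in\Lambda$ is a simple zero of $S$, and $|S'(\lambda)|\simeq|E(\lambda)|/r_\lambda$.
\item[(b)] If $s=1$, then $S$ is entire and $|S(z)|\lesssim|E(z)|$ for $\Im z\ge0$.
\item[(c)] If $s=-1$, then $|S(z)|\gtrsim\omega(z)|E(z)|$ for $\Im z\ge0$. In particular, $S$ has no zeroes outside $\Lambda$.
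\end{itemize}
\end{theorem}

\begin{proof}
Define $\zeta_k\in\C_+$ by
\[
 \Im\zeta_k=\ell_k,\qquad 2s\Re\zeta_k=\frac1\pi\int_{I_k}t\dif\mu(t)-\sum_{\lambda\in\Lambda\cap I_k}\lambda .
\]
By this choice and \eqref{count}, the real measure
\[
 \nu_k=\sum_{\lambda\in\Lambda\cap I_k}\delta_\lambda+s\big(\delta_{\zeta_k}+\delta_{\bar\zeta_k}\big)-\frac1\pi\,\mu|_{I_k}
\]
satisfies $\int\dif\nu_k=0$ and $\int t\dif\nu_k(t)=0$. Its total variation is at most $2N+4$. From $\int(t-x_k)\dif\nu_k(t)=0$ we get $|\Re\zeta_k-x_k|\le(N+1)\ell_k$. So there is a constant $B$, independent of $k$, such that $D(x_k,B\ell_k)$ contains $I_k$, the disc $D(\zeta_k,\ell_k)$, and the discs $D_\lambda$ with $\lambda\in I_k$.

For $\Im z\ge0$, let
\[
 Q_k(z)=\big((z-\zeta_k)(z-\bar\zeta_k)\big)^s
 \exp\Big(-\frac1\pi\int_{I_k}\log(z-t)\dif\mu(t)\Big)\prod_{\lambda\in\Lambda\cap I_k}(z-\lambda),
\]
where $0\le\arg(z-t)\le\pi$. This function is meromorphic in $\C_+$. It is continuous up to $\R$, because $\mu$ has bounded density on $I_k$. The multiplier will be
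\begin{equation}\label{product}
 S=E\prod_{k\in\Z}Q_k .
\end{equation}

We first estimate one factor, by comparing it with
\[
 W_k(z)=\min\Big(1,\frac{|z-\zeta_k|}{\ell_k}\Big)^{s}\prod_{\lambda\in\Lambda\cap I_k}\min\Big(1,\frac{|z-\lambda|}{r_\lambda}\Big).
\]
If $|z-x_k|\ge2B\ell_k$, then $W_k(z)=1$. The two vanishing moments and the expansion $\log(1-w)=-w+O(|w|^2)$, valid for $|w|\le1/2$, give
\begin{equation}\label{far}
 Q_k(z)=\exp\int\log\Big(1-\frac{t-x_k}{z-x_k}\Big)\dif\nu_k(t)
 =\exp O\Big(\frac{\ell_k^2}{|z-x_k|^2}\Big).
\end{equation}
If $|z-x_k|<2B\ell_k$, we use $\int\dif\nu_k=0$ to write
\[
 \log|Q_k(z)|=\int\log\frac{|z-t|}{\ell_k}\dif\nu_k(t).
\]
The contribution of $\mu|_{I_k}$ is $O(1)$, since its density is comparable to $1/\ell_k$ and the logarithm is locally integrable. The atom at $\bar\zeta_k$ contributes $O(1)$, since $|z-\bar\zeta_k|\simeq\ell_k$. The remaining atoms contribute $\log W_k(z)+O(1)$, since $r_\lambda\simeq\ell_k$. In both cases, therefore,
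\begin{equation}\label{factor}
 |Q_k(z)|=W_k(z)\exp O\big(\tau_k(z)\big),\qquad \tau_k(z)=\min\Big(1,\frac{\ell_k^2}{|z-x_k|^2}\Big).
\end{equation}

Next we multiply the factors. The sequence $\{x_k\}$ is $\phi$-separated, $\ell_k\simeq\rho(x_k)$, and at most one $x_k$ lies within $d_\phi$-distance one of $\Re z$. So Lemma \ref{tails}, with $R=1$, yields
\begin{equation}\label{sum}
 \sum_k\tau_k(z)\le\sum_k\tau_k(\Re z)\lesssim1 .
\end{equation}
Taking $z=0$, we see that $\ell_k^2/x_k^2$ is summable over large $|k|$. Hence, on any bounded part of the closed half-plane, \eqref{far} applies to all but finitely many $k$, and the product of these factors converges uniformly. Thus \eqref{product} defines a function that is meromorphic in $\C_+$ and continuous up to $\R$, with finitely many poles in each bounded set. It has no poles if $s=1$. By \eqref{factor} and \eqref{sum},
\begin{equation}\label{size}
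 |S|\simeq\omega\,\beta^s\,|E|,\qquad\text{where}\quad\beta(z)=\prod_k\min\Big(1,\frac{|z-\zeta_k|}{\ell_k}\Big).
\end{equation}

Finally, we continue $S$ across $\R$. For real $x$, the number $Q_k(x)$ is a real multiple of $e^{-i\theta}$, where $\theta=\mu(I_k\cap(x,\infty))$. If $x\notin I_k$, then $\theta$ is $0$ or $\pi N$, so $Q_k(x)$ is real. If $x\in I_k$, then $\theta=\pi N(k+1)-\phi(x)$, so $E(x)Q_k(x)$ is real. Hence $S$ is real on $\R$, and Schwarz reflection extends it to $\C$ with $S=S^*$. Since $\beta\le1$ everywhere and $\beta=1$ on $\R$, all three claims follow from \eqref{size}.
\end{proof}

\subsection{Lagrange sums}

The next estimate uses only part (a) of the theorem, so it holds for both values of $s$.

\begin{lemma}\label{lagrange}
For a finitely supported sequence $w=(w_\lambda)_{\lambda\in\Lambda}$, put
\[
 L_w(z)=\sum_\lambda w_\lambda\frac{S(z)}{S'(\lambda)(z-\lambda)} .
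\]
Then $\int_\R|L_w/E|^2\dif x\lesssim\sum_\lambda|w_\lambda|^2/\|K_\lambda\|^2$.
\end{lemma}

\begin{proof}
Let $c_\lambda=w_\lambda/S'(\lambda)$ and $A=\sum|c_\lambda|^2/r_\lambda$. By Theorem \ref{multiplier}(a) and \eqref{kernel}, we have $A\simeq\sum|w_\lambda|^2/\|K_\lambda\|^2$. We spread each pole over its disc, setting
\[
 q_\lambda(x)=\frac1{\pi r_\lambda^2}\int_{D_\lambda}\frac{\dif m(z)}{x-z}.
\]
Then $|q_\lambda|\le2/r_\lambda$ on $\R$, and $q_\lambda(x)=1/(x-\lambda)$ for $x\notin J_\lambda$ by the mean value property. Hence
\[
 \Big|\frac{L_w(x)}{E(x)}\Big|\simeq\omega(x)\Big|\sum_\lambda\frac{c_\lambda}{x-\lambda}\Big|
 \le\Big|\sum_\lambda c_\lambda q_\lambda(x)\Big|+3\sum_\lambda\frac{|c_\lambda|}{r_\lambda}\chi_{J_\lambda}(x).
\]
The square of the last term has integral $18A$. For the first term, take $h\in L^2(\R)$ and let $u(z)=\int_\R h(x)(x-z)^{-1}\dif x$. By Fubini's theorem, the Cauchy-Schwarz inequality and Lemma \ref{means},
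\begin{align*}
 \Big|\int_\R h\sum_\lambda c_\lambda q_\lambda\dif x\Big|^2
 &=\Big|\sum_\lambda\frac{c_\lambda}{\pi r_\lambda^2}\int_{D_\lambda}u\dif m\Big|^2\\
 &\le A\sum_\lambda\frac1{\pi r_\lambda}\int_{D_\lambda}|u|^2\dif m\lesssim A\|h\|_{L^2}^2 .
\end{align*}
So $\|\sum c_\lambda q_\lambda\|_{L^2}^2\lesssim A$, as required.
\end{proof}

\section{Proofs of main results}\label{proofs}

\subsection{Necessity of the density conditions}

As in \cite{NO}, we add up one kernel in two ways.

\begin{proof}[Proof of Theorems \ref{sampling}(a) and \ref{interpolation}(a)]
By Lemma \ref{separation}, it remains to prove the density bounds for a $\phi$-separated sequence $\Lambda$ that is sampling or interpolating.

Let $V$ be the closed span of $\{\tK_\lambda\}$, and let $P$ be the orthogonal projection onto $V$. The operator $T:V\to\ell^2(\Lambda)$ given by $Tf=(\langle f,\tK_\lambda\rangle)$ is bounded and injective. If $\Lambda$ is sampling, then $V=H(E)$ and $T$ is bounded below. If $\Lambda$ is interpolating, then $T$ is onto, and so again bounded below. In either case, the dual vectors $G_\lambda=(T^*T)^{-1}\tK_\lambda$ satisfy
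\[
 Pf=\sum_\lambda\langle f,\tK_\lambda\rangle G_\lambda,\qquad
 \sum_\lambda|\langle f,G_\lambda\rangle|^2\lesssim\|f\|^2,\qquad\|G_\lambda\|\lesssim1 .
\]
Set $p(x,\lambda)=\langle G_\lambda,\tK_x\rangle\langle\tK_x,\tK_\lambda\rangle$. By \eqref{kernel}, the inner product of $H(E)$ can be written as $\langle f,g\rangle=\frac1\pi\int\langle f,\tK_x\rangle\langle\tK_x,g\rangle\dif\mu(x)$. Therefore
\begin{align*}
 a(x)&:=\sum_\lambda p(x,\lambda)=\|P\tK_x\|^2,\\
 b(\lambda)&:=\frac1\pi\int_\R p(x,\lambda)\dif\mu(x)=\langle G_\lambda,\tK_\lambda\rangle .
\end{align*}
The numbers $b(\lambda)$ are the diagonal entries of $T(T^*T)^{-1}T^*$, the orthogonal projection onto the range of $T$. So $a$ and $b$ take values in $[0,1]$. Moreover, $a\equiv1$ if $\Lambda$ is sampling, and $b\equiv1$ if $\Lambda$ is interpolating.

By \eqref{gram} and Lemma \ref{tails}, both
\[
 \sum_{\lambda:\,d_\phi(x,\lambda)\ge R}|\langle\tK_x,\tK_\lambda\rangle|^2
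 \qquad\text{and}\qquad
 \int_{d_\phi(x,\lambda)\ge R}|\langle\tK_x,\tK_\lambda\rangle|^2\dif\mu(x)
\]
are $O((1+R)^{-\kappa})$ for $R\ge1$. The same holds for $0\le R<1$, since $\Lambda$ is Bessel and $\|\tK_\lambda\|=1$. Also, $\sum_\lambda|\langle G_\lambda,\tK_x\rangle|^2$ and $\int|\langle G_\lambda,\tK_x\rangle|^2\dif\mu(x)$ are $O(1)$. By the Cauchy-Schwarz inequality, the sum and the integral of $|p(x,\lambda)|$ over $d_\phi(x,\lambda)\ge R$ are therefore $O((1+R)^{-\kappa/2})$.

Now let $I$ be an interval with $\mu(I)=r\ge1$, and let $R(x)$ be the $d_\phi$-distance from $x$ to the nearer endpoint of $I$. In the following difference, the pairs with both $x$ and $\lambda$ in $I$ cancel:
\begin{align*}
 \Big|\frac1\pi\int_Ia\dif\mu-\sum_{\lambda\in I}b(\lambda)\Big|
 &\le\frac1\pi\int_I\sum_{\lambda\notin I}|p|\dif\mu+\frac1\pi\sum_{\lambda\in I}\int_{\R\setminus I}|p|\dif\mu\\
 &\lesssim\int_I\frac{\dif\mu(x)}{(1+R(x))^{\kappa/2}}+\sum_{\lambda\in I}\frac1{(1+R(\lambda))^{\kappa/2}}
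 \lesssim r^{1-\kappa/2}.
\end{align*}
The last step uses the substitution $t=\phi(x)$ and the separation of $\Lambda$. It follows that $\#(\Lambda\cap I)\ge r/\pi-O(r^{1-\kappa/2})$ if $\Lambda$ is sampling, and that $\#(\Lambda\cap I)\le r/\pi+O(r^{1-\kappa/2})$ if $\Lambda$ is interpolating.
\end{proof}

\subsection{Sufficiency for interpolation}

\begin{proof}[Proof of Theorem \ref{interpolation}(b)]
Since $D_\phi^+(\Gamma)<1/\pi$, we can choose $N$ so large that every $I_k$ contains at most $N-2$ points of $\Gamma$. Divide $I_k$ into $N$ half-open cells of $\mu$-measure $\pi$. At least $N-\#(\Gamma\cap I_k)$ of them miss $\Gamma$. Adding the $d_\phi$-midpoints of suitably many empty cells, we obtain a $\phi$-separated sequence $\Lambda\supset\Gamma$ that satisfies \eqref{count} with $s=1$. It is enough to interpolate on $\Lambda$.

By Theorem \ref{multiplier}, each function $g(z)=S(z)/(z-\lambda)$ is entire, $g^*=g$, and $|g/E|\le C_\lambda/|z+i|$ in $\C_+$. Hence $g\in H(E)$. For finitely supported $w$, it follows that $L_w\in H(E)$, and clearly $L_w(\lambda)=w_\lambda$ for all $\lambda\in\Lambda$. If only $\sum|w_\lambda|^2/\|K_\lambda\|^2<\infty$, then Lemma \ref{lagrange} shows that the series defining $L_w$ converges in $H(E)$. Point evaluations are continuous, so the sum takes the values $w_\lambda$.
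\end{proof}

\subsection{Sufficiency for sampling}

\begin{proof}[Proof of Theorem \ref{sampling}(b)]
The sequence $\Gamma$ is Bessel by Lemma \ref{separation}(a). Since $D_\phi^-(\Gamma')>1/\pi$, we can choose $N$ so large that every $I_k$ contains at least $N+2$ points of $\Gamma'$. Discarding the surplus, we obtain a $\phi$-separated sequence $\Lambda\subset\Gamma$ that satisfies \eqref{count} with $s=-1$. It is enough to show that
\begin{equation}\label{lower}
 \|f\|^2\lesssim\sum_{\lambda\in\Lambda}|f(\lambda)|^2/\|K_\lambda\|^2,\qquad f\in H(E).
\end{equation}
Both sides are continuous in $f$, and the kernels $K_y$ with $y\in\R$ span a dense subspace. So we may assume that $f$ is a finite linear combination of such kernels.

By \eqref{kernel}, we have $|K_y(z)|\le|E(y)E(z)|/(\pi|z-y|)$ for $\Im z\ge0$. Together with Theorem \ref{multiplier}(c) and the symmetries $K_y^*=K_y$ and $S^*=S$, this gives
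\[
 |f(z)/S(z)|\le C_f/|z|\qquad\text{for all large } z\notin\textstyle\bigcup_\lambda D_\lambda .
\]
The only singularities of $f/S$ are at most simple poles at the points of $\Lambda$.

Fix $x\in\R\setminus\Lambda$. Let $a\to-\infty$ and $b\to+\infty$ through endpoints of the intervals $J_\lambda$, so that the lines $\Re z=a$ and $\Re z=b$ miss all the discs $D_\lambda$. Integrate $f(z)/(S(z)(z-x))$ around the rectangle $[a,b]\times[-Y,Y]$. For $Y>b-a$, the horizontal sides also miss the discs, and the integrand is $O(|z|^{-2})$ on the whole contour. Letting $Y\to\infty$, we get from the residue theorem
\[
 \frac{f(x)}{S(x)}-\sum_{a<\lambda<b}\frac{f(\lambda)}{S'(\lambda)(x-\lambda)}=O\Big(\frac1{|a|}+\frac1b\Big).
\]
Thus, on $\R\setminus\Lambda$, the function $f$ is the pointwise limit of the sums $L_w$ with $w_\lambda=f(\lambda)\chi_{(a,b)}(\lambda)$. Fatou's lemma and Lemma \ref{lagrange} now give \eqref{lower}, with a constant independent of $f$.
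\end{proof}

\end{document}
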